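\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\theoremstyle{change} \allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

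\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large $L$-functions for $\GSpin_{2n+1}\times\GL_r$\\[0.5ex]
in the case of arbitrary $\GL_r$ conductor}

\vspace{3ex}
\begin{minipage}{0.9\textwidth}
{\small {\sc Abstract.} Pitale and Schmidt evaluated Furusawa's local integral for
$\GSp_4\times\GL_2$ when the $\GSp_4$ representation $\pi$ is unramified and the
$\GL_2$ representation $\tau$ has high conductor. We prove the corresponding theorem for
$\GSpin_{2n+1}\times\GL_r$, for all $n$ and all $r$. The representation $\pi$ is
unramified, while $\tau$, the quadratic algebra and the character defining the Bessel
model may all be arbitrarily ramified. An explicit section, independent of $\pi$, yields
the full Euler factor $L(s,\pi\times\tau)$. For $r=n$ we show that this section is
essentially unique. A global consequence is an integral representation, valid at every
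finite place, for the twists of a full level Siegel cusp form by cusp forms on $\GL_r$,
$r\geq2$, of any level.}
\end{minipage}
\end{center}

\section{Introduction}
A pair of cuspidal automorphic representations $\pi$ of $\GSpin_{2n+1}(\A)$ and $\tau$ of
$\GL_r(\A)$ has an $L$-function $L(s,\pi\times\tau)$ of degree $2nr$. Since
$\GSpin_5\cong\GSp_4$, this family contains all the $\GL_r$ twists of the spin
$L$-function of a Siegel modular form of degree two. Holomorphic Siegel forms have no
Whittaker model, so one studies these $L$-functions by integrals that unfold to a Bessel
model. Such a model depends on a quadratic algebra $L$ and a character $\Lambda$ of
$L^\times$. Furusawa \cite{Fu} found the integral for $n=r=2$. It was extended to
orthogonal groups of any rank in \cite{BFF}, \cite{GPR}, \cite{JZ}, \cite{So}, and to
general spin groups in \cite{Xin}, \cite{Yan}. The local evaluations in these works
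concern unramified data.

For $n=r=2$ much more is known. Pitale and Schmidt \cite{PS1} treated unramified $\pi$
and $\Lambda$, and $\tau$ of conductor at least $\p^2$ with unramified central
character. They removed the restrictions on $\tau$ in \cite{PS2}; see also \cite{PSS},
where the result is used to transfer Siegel cusp forms to $\GL_4$. Steinberg $\pi$ is
considered in \cite{Sa} and \cite{Pi}. Liu \cite{Liu} allows arbitrary local data, with
sections that make the integral computable but lead to a partial $L$-function. Outside
$n=r=2$ we know of no evaluation of these integrals that gives the Euler factor for a
general ramified $\tau$.

Our main result removes the restrictions on both ranks, on $\tau$ and on $\Lambda$.

\medskip\noindent{\bf Theorem 1.}
\emph{Let $F$ be a non-archimedean local field of characteristic zero, with uniformizer
$\varpi$ and residue field of order $q$, and let $n,r\geq1$. Let $L$ be any quadratic
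\'etale $F$-algebra and $\Lambda$ any character of $L^\times$. Let $\pi$ be an
unramified, irreducible, admissible representation of $\GSpin_{2n+1}(F)$ with a Bessel
model for $(L,\Lambda)$. Let $\tau$ be any irreducible, admissible, generic
representation of $\GL_r(F)$. Write
$$
 L(s,\tau)=\prod_{i=1}^r(1-\alpha_iq^{-s})^{-1},\qquad
 L(s+\tfrac12,\Lambda)=Q(q^{-s})^{-1},
$$
where some $\alpha_i$ may be zero. Then there are explicit vectors for which the local
integral, defined in (\ref{Z1}) and (\ref{Z2}), is
$$
 Z(s)=D(s)\,L(s,\pi\times\tau),\qquad
 D(s)=\prod_iQ(\alpha_iq^{-s})\prod_{i<j}
 \big(1-\omega_\pi(\varpi)\alpha_i\alpha_jq^{-2s}\big).
$$
The section $W^\#$ is built from the newform of $\tau$ and is independent of $\pi$.
The vector in $\pi$ is the spherical vector if $r\geq n$, and a finite linear
combination of its translates if $r<n$.}

\medskip
If $L(s,\tau)=1$, then $Z(s)=1$. For $n=r=2$ this includes the situation of \cite{PS1},
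where a different section gives a different non-zero constant. In general, after
multiplying $W^\#$ by a polynomial in $q^{-s}$ that is independent of $\pi$, we get
\begin{equation}\label{clean}
 Z(s)=\frac{L(s,\pi\times\tau)}
 {L(s+\frac12,\tau\times\AI(\Lambda))\,L(2s,\tau,\wedge^2\otimes\omega_\pi)},
\end{equation}
where $\AI$ denotes automorphic induction. Thus the formula known for unramified data
holds whenever $\pi$ alone is unramified, including in residual characteristic $2$.
Ramified $\pi$ are not treated here.

For $r=n$ the choice of section is forced. Let $K$ be the standard hyperspecial subgroup
of $\GSpin_{2n+1}(F)$. The integral against a spherical vector only sees the $K$-average
of a section.

\medskip\noindent{\bf Theorem 2.}
\emph{Let $r=n$ and $D(s)\neq0$. The $K$-invariant vectors of the induced representation
form a free module of rank one, generated by $W^\#$, over the spherical Hecke algebra
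of $\GSpin_{2n+1}(F)$ with central character $\omega_\pi^{-1}$. For large
$\mathrm{Re}(s)$, the vector $W^\#$ is the only $K$-invariant one for which the formula
of Theorem 1 holds on a Zariski dense set of Satake parameters.}

\medskip
In the global result, the set of excluded places does not depend on $\tau$, $L$ or
$\Lambda$.

\medskip\noindent{\bf Theorem 3.}
\emph{Let $\pi$ be a cuspidal automorphic representation of $\GSpin_{2n+1}(\A)$ with a
global Bessel model for $(L,\Lambda)$, and let $\tau$ be a unitary cuspidal automorphic
representation of $\GL_r(\A)$, $r\geq n$. Let $S$ consist of the archimedean places and
the places where $\pi$ is ramified. For suitable vectors outside $S$, the global
integral (\ref{Zglobal}) equals
$$
 Z_S(s)\,\frac{L^S(s,\pi\times\tau)}
 {L^S(s+\frac12,\tau\times\AI(\Lambda))\,L^S(2s,\tau,\wedge^2\otimes\omega_\pi)},
$$
where $Z_S(s)$ is the zeta integral over the places in $S$.}

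\medskip
The idea of supporting a section on one double coset and giving it the newform as its
value is due to Pitale and Schmidt \cite{PS1}, \cite{PS2}. We choose the compact group
so that, on the whole domain of integration, this section is an unramified one with some
Satake parameters set to zero. This rests on the formula of Matringe \cite{Ma} and
Miyauchi \cite{Mi}, which is used in a similar way for $\GL_n\times\GL_m$ in \cite{BKL}.
The hardest case is $r>n$, where there is an additional unipotent integration and, for
ramified $L$ or $\Lambda$, no unramified formula to specialize. There we use Theorem 2
to show that the quotient of the two sides of Theorem 1 is a power series which stays a
power series when some of its variables are inverted. It is therefore constant.
Arguments that combine symmetry with a support condition go back to \cite{JPS1}; see
also \cite{Ch} for the Whittaker integrals on odd orthogonal groups.

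Section \ref{sec-prelim} fixes notation, and Section \ref{sec-W} constructs $W^\#$.
Double cosets and their volumes are the subject of Section \ref{sec-cosets}, and
Section \ref{sec-hecke} provides what we need about Hecke operators on Bessel functions.
Theorems 1 and 2 are proved in Section \ref{sec-main}, and Theorem 3 in
Section \ref{sec-global}.

\section{Preliminaries}\label{sec-prelim}
\begin{enumerate}
\item We write $\OF$ for the integers of $F$ and $\p=\varpi\OF$. The additive character
$\psi$ has conductor $\OF$. The symbol $\big(\frac L\p\big)$ is $-1$, $0$ or $1$
according as $L$ is inert, ramified or split.

\item The restriction of $\Lambda$ to $F^\times$ is $\omega_\pi$, so it is unramified.
Put $\omega=\Lambda(\varpi)$. Let $m_0\geq0$ be minimal such that $\Lambda$ is trivial on
the units of $\OO=\OF+\p^{m_0}\OF_L$. Choose $\zeta$ with
$\OF_L=\OF+\OF\varpi^{-m_0}\zeta$, and put $\OO_j=\OF+\p^j\zeta$ for $j\geq-m_0$. Thus
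$\OO_0=\OO$. If $m_0>0$, let $\kappa=1$ and $A=0$. If $m_0=0$, let
$$
 \kappa=1-\Big(\frac L\p\Big)q^{-1},\qquad A=q^{-1/2}\sum_{\mathfrak P}\Lambda(\mathfrak P),
$$
the sum being over the ideals of index $q$ in $\OF_L$. In all cases
$$
 Q(z)=1-Az+(1-\kappa)\omega z^2 .
$$
Set $\kappa_0=1$ and $\kappa_j=\kappa$ for $j>0$. Then
$[\OO^\times:\OO_j^\times]=\kappa_jq^j$ for $j\geq0$.

\item Let $(Y_r,\qq)$ be the quadratic space with basis
$e_1,\dots,e_r,w_1,w_2,f_1,\dots,f_r$ and
$$
 \qq\Big(\sum a_ie_i+aw_1+bw_2+\sum b_if_i\Big)=\sum a_ib_i+N_{L/F}(a+b\zeta).
$$
Put $(y,y')=\qq(y+y')-\qq(y)-\qq(y')$. Let $\LL$ be the $\OF$-span of the basis and
$X_r=\langle e_1,\dots,e_r\rangle$. The group $G_r=\GSpin(Y_r)$ lies in the even
Clifford algebra $C^+(Y_r)$ and acts on $Y_r$ by conjugation. We write $G=G_r$ and
identify groups with their $F$-points. We identify $G_0$ with $L^\times$ through
$w_1w_2\mapsto\zeta$. For $e$ isotropic and $y\perp e$, the element $E(e,y)=1+ey$ of $G$
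acts by
\begin{equation}\label{eichler}
 y'\longmapsto y'+(y,y')e-(e,y')y-(e,y')\qq(y)e.
\end{equation}

\item Let $m:\GL_r(F)\to G$ be the embedding that is standard on $X_r$, trivial on $Y_0$,
and sends $\diag(t_1,\dots,t_r)$ to $\prod(t_ie_if_i+f_ie_i)$. For $\lambda\in\Z^r$ we
write $\varpi^\lambda$ for $\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_r})$ and for
its image under $m$, and we put $|\lambda|=\sum\lambda_i$. We call $\lambda$ a partition
if $\lambda_1\geq\dots\geq\lambda_r\geq0$. The stabilizer of $X_r$ is
$P=m(\GL_r)G_0N_P$, with unipotent radical $N_P$ and modulus $|\det a|^{r+1}$. Let
$N_r\subset\GL_r$ be the upper unipotent group and $N=m(N_r)N_P$. The character $\psi_N$
of $N$ is trivial on $N_P$ and sends $m(a)$ to $\psi(\sum a_{i,i+1})$.

\item Let $\ell(y)$ be the $w_2$-coordinate of $y$, and define $v\in Y_0$ by
$\ell=(v,\cdot)$. Put
$$
 V=Y_n\cap\ker\ell,\qquad H=\GSpin(V),\qquad K=H\cap C^+(\LL\cap V)^\times.
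$$
Then $H$ is the split group $\GSpin_{2n+1}(F)$ and $K$ is hyperspecial. Its standard
Borel subgroup has unipotent radical $N_H$ and modulus
$\delta_H(\varpi^\lambda)=q^{-\sum(2n-2i+1)\lambda_i}$. Let $U$ be the unipotent radical
of the stabilizer in $H$ of $X_1\subset\dots\subset X_{n-1}$.

\item Let $\eta_j=E(f_n,\varpi^jw_2)$ and $\eta=\eta_0$. Then
\begin{equation}\label{eta}
 \eta^{-1}e_n=e_n+w_2-N_{L/F}(\zeta)f_n,\qquad
 \eta\varpi^\lambda=\varpi^\lambda\eta_{\lambda_n}\quad(\lambda\in\Z^n).
\end{equation}
The element $\xi=E(e_n,v)\eta$ sends $v$ to $f_n+\qq(v)e_n$. Hence
$\iota(g)=\xi^{-1}g\xi$ embeds $G_{n-1}$ into $H$. Let $T=\iota(G_0)\cong L^\times$. The
\emph{Bessel subgroup} is $R=TU$. In $G_n$ we have $\eta U\eta^{-1}\subset N$ and
$\eta\iota(t)\eta^{-1}\in tN_P$. Pulling back $\Lambda\otimes\psi_N$ gives the Bessel
character $\Lambda\otimes\theta$ of $R$. For $n\geq2$,
$$
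 \theta(u)=\psi\Big(\sum_{i=1}^{n-2}(ue_{i+1},f_i)+(u\eta^{-1}e_n,f_{n-1})\Big).
$$
We realize $\pi$ in the space of functions on $H$ that transform by
$\Lambda\otimes\theta$ on the left.

\item Let $t_1,\dots,t_n,\omega/t_n,\dots,\omega/t_1$ be the Satake parameters of $\pi$,
so that the inducing character sends $\varpi^\lambda$ to $\prod t_i^{\lambda_i}$. Put
$x_i=t_i+\omega/t_i$ and $\beta_i=\alpha_iq^{-s}$. Then
$$
 L(s,\pi\times\tau)=\prod_{i=1}^rL_x(\beta_i),\qquad
 L_x(z)=\prod_{j=1}^n(1-x_jz+\omega z^2)^{-1}.
$$
We shall often regard the $\beta_i$ as independent variables. Set
$$
 D_r(\beta)=\prod_{i\leq r}Q(\beta_i)\prod_{i<j\leq r}(1-\omega\beta_i\beta_j),\qquad
 \Theta_r(\beta)=D_r(\beta)\prod_{i\leq r}L_x(\beta_i).
$$
Theorem 1 asserts that $Z(s)=\Theta_r(\beta)$.

\item We realize $\tau$ in its $\psi^{-1}$-Whittaker model. Let $\p^c$ be its conductor,
and let $K_1(\p^c)$ consist of the matrices in $\GL_r(\OF)$ with last row congruent to
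$(0,\dots,0,1)$ modulo $\p^c$. The newform $W^{(0)}$ is the $K_1(\p^c)$-invariant vector
with $W^{(0)}(1)=1$. Let $\delta_r$ be the modulus of the Borel subgroup of $\GL_r$. Let
$s_\lambda$ be the Schur function, understood to be zero if $\lambda$ is not dominant.
We use the following facts.
\begin{itemize}
\item[(W1)] If $c=0$, then
$W^{(0)}(\varpi^\lambda)=\delta_r^{1/2}(\varpi^\lambda)s_\lambda(\alpha)$ for all
$\lambda$ \cite{CS}. If $c>0$, then some $\alpha_i$ is zero, and the same formula holds
for $\lambda_r=0$ \cite{Ma}, \cite{Mi}.
\item[(W2)] If $W'\in\tau$ is $\GL_{r-1}(\OF)$-invariant, then
$$
 \prod_{i,j}(1-\alpha_iz_j)\sum_{\mu\in\Z^{r-1}}
 (\delta_r^{-1/2}W')(\varpi^{(\mu,0)})\,s_\mu(z_1,\dots,z_{r-1})
$$
is a Laurent polynomial \cite{JPS1}.
\item[(W3)] An element of $\tau$ that vanishes on the mirabolic subgroup is zero \cite{JS}.
\end{itemize}

\item Let $I(s)=\mathrm{Ind}_P^G(\tau|\det|^{s-1/2}\otimes\Lambda^{-1})$, with normalized
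induction. It consists of the smooth functions $W$ on $G$ such that
$W(tug)=\Lambda(t)^{-1}\psi_N(u)^{-1}W(g)$ for $t\in G_0$ and $u\in N$, and such that
$$
 W[g]:\ a\longmapsto|\det a|^{-s-r/2}\,W(m(a)g)
$$
lies in $\tau$ for each $g$.

\item Suppose that $r\geq n$. Let $\bar U$ be the unipotent group generated by the
$E(f_j,y)$ with $n<j\leq r$ and $y\in Y_{j-1}$. Define a character $\psi_{\bar U}$ by
sending $E(f_j,y)$ to $\psi(-(y,f_{j-1}))$ if $j>n+1$, and to $\psi(-\ell(y))$ if $j=n+1$.
It is fixed by $H$. On $\bar U'=\bar U\cap\eta^{-1}P\eta$ it equals
$u\mapsto\psi_N(\eta u\eta^{-1})$. For $W\in I(s)$ and $B\in\pi$, the local integral is
\begin{equation}\label{Z1}
 Z(s,W,B)=\int\limits_{R\bs H}\ \int\limits_{\bar U'\bs\bar U}
 W(\eta uh)\,\psi_{\bar U}(u)\,B(h)\,du\,dh.
\end{equation}
The measures on $H$, $R$, $\bar U$, $\bar U'$ give volume $1$ to their intersections with
$C^+(\LL)^\times$. For $r=n$ there is no inner integral. For $n=r=2$, the group $G$ is
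the subgroup of $\GU(2,2;L)$ on which the determinant is the square of the multiplier.
Then (\ref{Z1}) is Furusawa's integral, with $s$ in place of $3s+\frac12$ and with
$\tau$ replaced by a twist.

\item If $r<n$, the roles of the two groups are exchanged, as in \cite{So}, and
\begin{equation}\label{Z2}
 Z(s,W,B)=\int\limits_{G_0N\bs G}W(g)\int B(\bar u(\mathsf x)\iota(g))\,d\mathsf x\,dg,
 \qquad \bar u(\mathsf x)=m\begin{bmatrix}1_r&\\ \mathsf x&1_{n-1-r}\end{bmatrix}.
\end{equation}
\end{enumerate}
As usual, the integrals are taken for large $\mathrm{Re}(s)$. We will evaluate them as
power series in $q^{-s}$, each coefficient being an integral over a compact set.

\section{The local compact group and the section $W^\#$}\label{sec-W}
In this section $r\geq n$. Let $K^\#=G\cap C^+(\LL)^\times$. This compact open subgroup
preserves $\LL$. It contains $K$, $m(\GL_r(\OF))$ and all $E(e,y)$ with $e,y\in\LL$, in
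particular the $\eta_j$ with $j\geq0$. It depends on $\Lambda$ through $\OO$.

\begin{lemma}\label{levi}
Let $P'$ be the stabilizer of a flag whose members are spanned by some of the $e_i$. The
Levi component of an element of $P'\cap K^\#$ lies in $K^\#$. For $P'=P$ it lies in
$m(\GL_r(\OF))\OO^\times$.
\end{lemma}
\pf The group $P'$ is defined by a cocharacter of the diagonal torus of $m(\GL_r)$.
The Clifford order $C(\LL)$ has a basis of weight vectors for this cocharacter. An
element $p\in P'$ has only non-negative weights, and its Levi component is its part of
weight zero. Applying this to $p$ and $p^{-1}$ gives the first assertion. If
$m(a)t\in K^\#$, then $a$ preserves $X_r\cap\LL$. Hence $a\in\GL_r(\OF)$ and
$t\in G_0\cap K^\#=\OO^\times$.\qed

Let $\ell^\#=\ell$ if $r=n$, and $\ell^\#=(\cdot,f_r)$ if $r>n$. In both cases $\ell^\#$
is fixed by $\bar UH$, and $\ell^\#\circ\eta^{-1}$ restricts to the last coordinate on
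$X_r$. Define
$$
 K^\#(\p^c)=\{k\in K^\#:\ \ell^\#(ky)\equiv\ell^\#(y)\bmod\p^c\ \text{ for all }y\in\LL\}.
$$
This group contains $K$. By Lemma \ref{levi}, the Levi component of an element of
$P\cap\eta K^\#(\p^c)\eta^{-1}$ lies in $m(K_1(\p^c))\OO^\times$. Hence there is a unique
$W^\#\in I(s)$ with the following properties.
\begin{enumerate}
\item $W^\#$ vanishes outside $P\eta K^\#(\p^c)$.
\item $W^\#$ is right invariant under $K^\#(\p^c)$.
\item $W^\#[\eta]=W^{(0)}$.
\end{enumerate}

We compare $W^\#$ with a function $\Phi_r$ on $G$ whose values are Laurent polynomials
in $\beta_1,\dots,\beta_r$. It vanishes outside $PK^\#$, and
\begin{equation}\label{Phi}
 \Phi_r(u\varpi^\lambda tk)=\psi_N(u)^{-1}\Lambda(t)^{-1}
 q^{-r|\lambda|/2}\,\delta_r^{1/2}(\varpi^\lambda)\,s_\lambda(\beta)
\end{equation}
for $u\in N$, $t\in G_0$ and $k\in K^\#$. It is well defined, because for every
unramified $\tau$ its specialization at $\beta=\alpha q^{-s}$ is $W^\#$.

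\section{Double cosets and volumes}\label{sec-cosets}
Let $V_1=\langle e_n,w_1,f_n\rangle$ and $H_1=\GSpin(V_1)$. We identify $C^+(\LL\cap V_1)$
with $M_2(\OF)$ so that $e_nf_n$ becomes $\diag(1,0)$. Then $H_1=\GL_2(F)$ and
$T\subset H_1$.

Let $\BB=\BB(\Lambda,\theta)$ be the space of all right $K$-invariant functions on $H$
that transform by $\Lambda\otimes\theta$ on the left.

\begin{lemma}\label{cosets}
\begin{enumerate}
\item[i)] $H$ is the disjoint union of the $R\varpi^\lambda K$ with $\lambda\in\Z^n$ and
$\lambda_n\geq-m_0$. We have
$T\cap\varpi^\lambda K\varpi^{-\lambda}=\OO_{\lambda_n}^\times$.
\item[ii)] Such a double coset supports a non-zero element of $\BB$ if and only if
$\lambda$ is a partition.
\item[iii)] For a partition $\lambda$, the volume of $R\bs R\varpi^\lambda K$ is
$\kappa_{\lambda_n}\delta_H(\varpi^\lambda)^{-1}$.
\end{enumerate}
\end{lemma}
\pf i) The plane $\xi^{-1}Y_0$ consists of the vectors in $V_1$ orthogonal to
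$\eta^{-1}e_n$. For $j\geq-m_0$, its intersection with the lattice spanned by
$\varpi^je_n,w_1,\varpi^{-j}f_n$ has the basis
$$
 w_1-\mathrm{tr}(\zeta)f_n,\qquad \varpi^j(e_n+N_{L/F}(\zeta)f_n).
$$
In this basis $\qq$ is $N_{L/F}(a-b\varpi^j\zeta)$. Passing to even Clifford orders, we
see that the lattice $\diag(\varpi^j,1)\OF^2$ has multiplier ring $\OO_j$ in $L$. A
lattice in $L$ is a principal module over its multiplier ring. Therefore $H_1$ is the
disjoint union of the $T\,\diag(\varpi^j,1)\GL_2(\OF)$ with $j\geq-m_0$. Now apply the
Iwasawa decomposition for the parabolic subgroup with radical $U$.

ii) The group $R\cap\varpi^\lambda K\varpi^{-\lambda}$ is the product of
$\OO_{\lambda_n}^\times$ and $\varpi^\lambda(U\cap K)\varpi^{-\lambda}$. The character
$\Lambda$ is trivial on the first factor exactly when $\lambda_n\geq0$. If
$\lambda_i<\lambda_{i+1}$, then $\theta$ is non-trivial on the second factor, since
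$\theta(E(e_i,af_{i+1}))=\psi(a)$. If $\lambda$ is a partition, the second factor lies
in $U\cap K$, on which $\theta$ is trivial.

iii) The two factors have index $\kappa_{\lambda_n}q^{\lambda_n}$ in $T\cap K$ and index
$\delta_H(\varpi^\lambda)^{-1}q^{-\lambda_n}$ in $U\cap K$, respectively.\qed

The next statement is the reason for our choice of $K^\#(\p^c)$.

\begin{proposition}\label{special}
Let $r\geq n$, and let $\tau$ have any conductor. On $\eta\bar UH$, the function $W^\#$
equals the specialization of $\Phi_r$ at $\beta=\alpha q^{-s}$, and only partitions
$\lambda$ contribute to (\ref{Phi}). If $r=n$ and $\lambda$ is a partition, then
\begin{equation}\label{Phitorus}
 \Phi_n(\eta\varpi^\lambda)=\delta_H^{1/2}(\varpi^\lambda)s_\lambda(\beta).
\end{equation}
\end{proposition}
\pf If $c>0$, then every $g$ in the support of $W^\#$ satisfies
\begin{equation}\label{support}
 \ell^\#(g^{-1}X_r\cap\LL)=\OF.
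\end{equation}
Moreover, if $c>0$, then $s_\lambda(\alpha)=0$ for $\lambda_r>0$, since some $\alpha_i$
vanishes.

Let $r=n$. The functions $W^\#(\eta h)$ and $\Phi_n(\eta h)$ have the transformation
properties of $\BB(\Lambda^{-1},\theta^{-1})$. By Lemma \ref{cosets}, it suffices to
compare them at $h=\varpi^\lambda$ for partitions $\lambda$. Equation (\ref{Phitorus})
follows from (\ref{eta}) and $\eta_{\lambda_n}\in K^\#$. If $c=0$ or $\lambda_n=0$, the
two functions agree by (W1). Otherwise both vanish, since the left side of
(\ref{support}) is $\p^{\lambda_n}$ for $g=\eta\varpi^\lambda$.

Let $r>n$. An element $g\in\eta\bar UH$ fixes $f_r$. Both functions vanish outside
$PK^\#$, so let $g=u\varpi^\lambda tk$ as in (\ref{Phi}). Then
$(e_i,kf_r)=(u\varpi^\lambda e_i,f_r)$. This is $0$ for $i<r$ and $\varpi^{\lambda_r}$ for
$i=r$. Hence $\lambda_r\geq0$, and the left side of (\ref{support}) is $\p^{\lambda_r}$.
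We may assume $c>0$. If $\lambda_r>0$, both functions vanish. If $\lambda_r=0$, the
isotropic vector $kf_r$ has the form $f_r+y-\qq(y)e_r$ with
$y\in(X_{r-1}+Y_0)\cap\LL$. It equals $E(e_r,-y)f_r$, and $E(e_r,-y)\in N_P\cap K^\#$.
Thus $k\in N_PK^\#(\p^c)$. Since $\eta\in K^\#(\p^c)$ for $r>n$, we get
$W^\#[k]=W^{(0)}$, and (W1) finishes the proof.\qed

\section{Hecke operators and the spherical Bessel function}\label{sec-hecke}
The spherical Bessel function was computed by Sugano \cite{Su} for $n=2$, and in
\cite{BFF} and \cite{Xin} for all $n$ when $L$ and $\Lambda$ are unramified. We need it
for ramified data, and we also need the action of the Hecke algebra on all of $\BB$. We
therefore give a direct derivation.

For $\varphi\in C_c(K\bs H/K)$ put $(\varphi*B)(h)=\int_H\varphi(g)B(hg)\,dg$. The
eigenvalue $\hat\varphi(x)$ of $\varphi$ on the spherical vector of $\pi$ is a symmetric
polynomial. By the Satake isomorphism, $\varphi\mapsto\hat\varphi$ maps onto
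$\HA=\C[x_1,\dots,x_n]^{S_n}$, which is the spherical Hecke algebra with the given
central character. For $B\in\BB$ put
$b(\lambda)=\delta_H^{-1/2}(\varpi^\lambda)B(\varpi^\lambda)$ and
$$
 F_B=\sum_\lambda b(\lambda)\det\big(z_i^{\lambda_j+n-j}\big),
$$
the sum being over partitions. By Lemma \ref{cosets}, the map $B\mapsto F_B$ is a
bijection from $\BB$ to the alternating series in $\C[[z_1,\dots,z_n]]$. We call
$b(\lambda)$ the coefficient of $F_B$ at $\lambda$. Define an operator $J$ on series
$u=\sum u_kz^k$ by
$$
 (Ju)_0=\kappa u_1+Au_0,\qquad (Ju)_k=u_{k+1}+\omega u_{k-1}\quad(k\geq1).
$$
Let $J_i$ be $J$ acting in the variable $z_i$.

\begin{proposition}\label{hecke}
We have $F_{\varphi*B}=\hat\varphi(J_1,\dots,J_n)F_B$ for all $\varphi$ and all $B\in\BB$.
\end{proposition}
\pf Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$. We have
$N_H=UN^{(1)}$, where $N^{(1)}=N_H\cap H_1$.

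\emph{Step 1: The minuscule operator.} Let $\varphi_1$ be $q^{1/2-n}$ times the
characteristic function of $K\varpi^{\epsilon_1}K$, so that $\hat\varphi_1=\sum x_i$. This
double coset is the disjoint union of the sets $(N_H\cap K)aK$, where $a$ runs through
$\varpi^{\epsilon_i}$ and $\varpi\cdot\varpi^{-\epsilon_i}$ for $1\leq i\leq n$. Such a set
has volume $q^{n-1/2}\delta_H^{-1/2}(a)$. For a partition $\lambda$ we get
$$
 (\varphi_1*B)(\varpi^\lambda)=\sum_a\delta_H^{-1/2}(a)
 \int_{N^{(1)}\cap K}B(\varpi^\lambda ua)\,du.
$$
For $i<n$ the element $a$ commutes with $N^{(1)}$. These terms contribute
$b(\lambda+\epsilon_i)+\omega b(\lambda-\epsilon_i)$ to the coefficient at $\lambda$.

The terms with $i=n$ give $q^{-1/2}$ times the usual Hecke operator of $H_1$. This is a
sum over the $q+1$ sublattices of index $q$ in a lattice isomorphic to $\OO_j$, where
$j=\lambda_n$. Those with multiplier ring $\OO_{j+1}$ form one $\OO_j^\times$-orbit, of
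size $q$ if $j>0$ and $\kappa q$ if $j=0$. The others are $\varpi\OO_{j-1}$ if $j+m_0>0$,
and the ideals $\mathfrak P$ if $j=m_0=0$. The contribution is therefore
$b(\lambda+\epsilon_n)+\omega b(\lambda-\epsilon_n)$ if $j>0$, and
$\kappa b(\lambda+\epsilon_n)+Ab(\lambda)$ if $j=0$. Since $b$ vanishes at the indices
that occur and are not partitions, this proves the assertion for $\varphi_1$.

\emph{Step 2: Large $\lambda_n$.} Fix $\varphi$. We show that the two sides have the same
coefficient at $\lambda$ if $\lambda_n\geq M$, for some $M$ independent of $B$. Let
$\psi_0$ be the character $u\mapsto\psi(\sum_{i<n}(ue_{i+1},f_i))$ of $N_H$. Let $u$ and
$\nu$ range over bounded subsets of $N_H$ and $\Z^n$. We claim that, for partitions with
$\lambda_n$ large,
\begin{equation}\label{asym}
 B(\varpi^\lambda u\varpi^\nu)=\psi_0(\varpi^\lambda u\varpi^{-\lambda})B(\varpi^{\lambda+\nu}).
\end{equation}
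Write $\varpi^\lambda u\varpi^{-\lambda}=u'u''$ with $u'\in U$ and $u''\in N^{(1)}$. The
entries $(u'w_1,f_{n-1})$ and $(u'f_n,f_{n-1})$ are small, so $\theta(u')=\psi_0(u')$. Also
$u''$ is close to $1$. The torus $T$ does not fix the line $Ff_n$, so its product with
the lower Borel subgroup of $H_1$ is open. Hence $u''=tp$ with $t\in\OO^\times$ and $p$
lower triangular in $\GL_2(\OF)$. Since
$\varpi^{-\lambda-\nu}p\,\varpi^{\lambda+\nu}\in K$, the claim follows.

By (\ref{asym}) and the Iwasawa decomposition, the coefficient of $F_{\varphi*B}$ at
$\lambda$ is a finite sum $\sum_\mu c(\lambda,\mu)b(\mu)$ over partitions, with
$c(\lambda,\mu)$ independent of $B$. Now (\ref{asym}) also holds for the spherical vector
induced from the Siegel parabolic subgroup of $H$, with central character $\omega_\pi$
and with the $\GL_n$ Whittaker function of parameter $t$ as inducing datum. This function
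has $b(\mu)=s_\mu(t)$ and eigenvalue $\hat\varphi(x)$. Thus
$$
 \hat\varphi(x)s_\lambda(t)=\sum_\mu c(\lambda,\mu)s_\mu(t)\qquad\text{for all }t,
$$
which determines the $c(\lambda,\mu)$. Away from $k=0$, the operator $J$ multiplies the
sequence $(t^k)$ by $t+\omega/t$. So for large $\lambda_n$ the matrix entries of
$\hat\varphi(J_1,\dots,J_n)$ satisfy the same identity, and they equal $c(\lambda,\mu)$.

\emph{Step 3: All $\lambda$.} Consider the space of all differences
$F_{\varphi*B}-\hat\varphi(J_1,\dots,J_n)F_B$. It is stable under $\sum J_i$, by Step 1 and
the commutativity of the Hecke algebra. Let $\Sigma$ be the set of partitions at which
some element of this space has a non-zero coefficient. Suppose that $\Sigma$ is not
empty. By Step 2 there is a least $j$ such that $\mu_j$ is bounded on $\Sigma$. With the
convention $\mu_0=\infty$, let $a$ be the largest value taken by $\mu_j$ on elements of
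$\Sigma$ with $\mu_{j-1}$ arbitrarily large. Choose $\mu\in\Sigma$ with $\mu_j=a$ and
$\mu_{j-1}$ sufficiently large. Then $\lambda=\mu+\epsilon_j$ is a partition outside
$\Sigma$, and $\mu$ is the only one of the $\lambda\pm\epsilon_i$ in $\Sigma$. For $F'$ in
our space, the coefficient of $\sum J_iF'$ at $\lambda$ is zero. It also equals $\omega$
times the coefficient of $F'$ at $\mu$. This contradicts $\mu\in\Sigma$.\qed

Let $(p_k(x))_{k\geq0}$ be the eigenvector of $J$ with eigenvalue $x$ and $p_0=1$. Then
$\kappa_kp_k$ is monic of degree $k$, and the recursion gives
\begin{equation}\label{genfun}
 \sum_{k\geq0}\kappa_kp_k(x)z^k=\frac{Q(z)}{1-xz+\omega z^2}.
\end{equation}

\begin{proposition}\label{bessel}
For each $x\in\C^n$, the $B\in\BB$ with $\varphi*B=\hat\varphi(x)B$ for all $\varphi$ form
a line. It is spanned by the function $B_x$ whose coefficients are the polynomials
$$
 \chi_\lambda(x)=\frac{\det(p_{\lambda_j+n-j}(x_i))}{\det(p_{n-j}(x_i))}.
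$$
In particular, $B_x$ is the spherical vector of $\pi$ normalized by $B_x(1)=1$.
\end{proposition}
\pf By Proposition \ref{hecke}, $B_x$ is an eigenfunction if the $x_i$ are distinct, and
hence for all $x$. For uniqueness, note that $(p_k(J)u)_0=u_k$ for every series $u$.
Indeed, both sides are linear forms in $u_0,\dots,u_k$, and they agree on all
eigenvectors. Since $F_B$ is alternating, $n!\,b(\lambda)$ is the constant term of
$$
 \det(p_{\lambda_j+n-j}(J_i))F_B=\det(p_{n-j}(J_i))\,\chi_\lambda(J_1,\dots,J_n)F_B.
$$
For an eigenfunction this gives $b(\lambda)=\chi_\lambda(x)b(0)$.\qed

\section{Main local theorem}\label{sec-main}
For $r\geq n$, let $Z_r(\beta)$ be the integral (\ref{Z1}) with $W=\Phi_r$ and $B=B_x$,
computed coefficient by coefficient in $\beta$. By Proposition \ref{special}, Theorem 1
in this range follows from the identity of power series $Z_r=\Theta_r$.

\subsection{The case $r=n$}
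Put $\Delta(z)=\prod_{i<j}(z_i-z_j)$. By Lemma \ref{cosets}, (\ref{Phitorus}) and
Proposition \ref{bessel},
$$
 Z_n(\beta)=\sum_\lambda\kappa_{\lambda_n}s_\lambda(\beta)\chi_\lambda(x)
 =\sum_{k_1>\dots>k_n\geq0}
 \frac{\det(\beta_i^{k_j})\det(\kappa_{k_j}p_{k_j}(x_i))}{\Delta(\beta)\Delta(x)}.
$$
The Cauchy--Binet formula and (\ref{genfun}) turn this into
$$
 \frac{\prod_iQ(\beta_i)}{\Delta(\beta)\Delta(x)}\,
 \det\Big(\frac1{a_i-\beta_ix_j}\Big),\qquad a_i=1+\omega\beta_i^2.
$$
By Cauchy's formula, the determinant is
$\Delta(x)\prod_{i<j}(\beta_ia_j-\beta_ja_i)\prod_iL_x(\beta_i)$. Since
$\beta_ia_j-\beta_ja_i=(\beta_i-\beta_j)(1-\omega\beta_i\beta_j)$, we obtain
\begin{equation}\label{Zn}
 Z_n(\beta)=\sum_\lambda\kappa_{\lambda_n}s_\lambda(\beta)\chi_\lambda(x)=\Theta_n(\beta).
\end{equation}

\subsection{Uniqueness of the section for $r=n$}\label{sec-unique}
If $W\in I(s)$ is $K$-invariant, then $h\mapsto W(\eta h)$ lies in
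$\BB(\Lambda^{-1},\theta^{-1})$. Let $F_W$ be its alternating series. Section
\ref{sec-hecke} applies with $\omega$, $A$, $Q(z)$ replaced by $\omega^{-1}$, $A/\omega$,
$Q(z/\omega)$. We write $J'$ for the resulting operator, and let $\HA$ act through
$J_1',\dots,J_n'$.

For $\beta\in\C^n$ let $d(z)=\prod(1-\beta_iz)$ and $\EE=d(z)^{-1}\C[z]\subset\C[[z]]$.
We regard $\wedge^n\EE$ as a space of alternating series. By (\ref{Phitorus}) and Cauchy's
identity, the series attached to $\Phi_n$, or to $W^\#$, is
$$
 F^\#=\Delta(z)\prod_jd(z_j)^{-1}.
$$

\begin{lemma}\label{free}
If $D_n(\beta)\neq0$, then $\wedge^n\EE$ is a free $\HA$-module with basis $F^\#$.
\end{lemma}
\pf Let $\EE_k$ consist of the elements of $\EE$ with numerator of degree at most $k$.
The series $J'u$ differs from $\omega^{-1}zu+(u-u_0)/z$ by a constant. Hence
$J'\EE_k\subset\EE_{k+1}$ for $k\geq n-1$.

We claim that $J'$ has no eigenvector in $\EE$. Otherwise, by (\ref{genfun}), some
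polynomial $1-xz+\omega^{-1}z^2$ would divide $Q(z/\omega)d(z)$. Two roots of this product
would then multiply to $\omega$. If both belong to $d$, then $\omega\beta_i\beta_j=1$ for
some $i\neq j$. If exactly one does, then $Q(\beta_i)=0$ for some $i$. If neither does,
then $\kappa=0$. All three cases are excluded.

So no $\EE_k$ is stable under $J'$, and $\EE_{k+1}=\EE_k+J'\EE_k$ for $k\geq n-1$. Thus
$\EE$ is a finitely generated torsion free $\C[J']$-module. It has rank one because
$\dim\EE_k=k+1$, and we identify it with $\C[J']$. Let $e$ be the largest degree in $J'$
that occurs in $\EE_{n-1}$. Each step from $\EE_k$ to $\EE_{k+1}$ raises both the dimension
and the largest degree by one, so it adds no new element of degree at most $e$. Hence
$\EE_{n-1}$ consists of all polynomials of degree at most $e$, and $e=n-1$. Now
$\wedge^n\EE$ is the space of alternating polynomials in the $J_i'$. The series $F^\#$
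spans $\wedge^n\EE_{n-1}$, so it is a non-zero multiple of the Vandermonde
determinant.\qed

\noindent{\bf Proof of Theorem 2:} First, $W\mapsto F_W$ is injective. Suppose that $W$
vanishes on $\eta H$. The mirabolic subgroup of $m(\GL_n)$ lies in $H$ and commutes with
$\eta$. So $W[\eta h]=0$ for all $h\in H$, by (W3). By Witt's theorem, $P\eta H$ is the
set of $g$ with $g^{-1}X_n\not\subset V$. This set is dense, and therefore $W=0$.

Next, $F_W\in\wedge^n\EE$. By (\ref{eta}), the coefficient of $F_W$ at $\lambda$ is
\begin{equation}\label{FW}
 q^{-s|\lambda|}\,\delta_n^{-1/2}(\varpi^\lambda)\,W[\eta_{\lambda_n}](\varpi^\lambda).
\end{equation}
For large $j$ we have $W[\eta_j]=W[1]$. This vector is $\GL_n(\OF)$-invariant, so it is
zero if $c>0$ and a multiple of $W^{(0)}$ if $c=0$. After subtracting a multiple of
$W^\#$, we may assume that only finitely many $j=\lambda_n$ contribute. Each $W[\eta_j]$
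is $\GL_{n-1}(\OF)$-invariant. By (W2), its contribution to $F_W$ is the alternation of
$z_n^j\prod_{i<n}d(z_i)^{-1}$ times a polynomial. This lies in $\wedge^n\EE$.

Proposition \ref{hecke} and Lemma \ref{free} now show that $W=\varphi*W^\#$, with
$\hat\varphi\in\HA$ uniquely determined. Here $\hat\varphi$ is formed with $\omega^{-1}$.
Moving the Hecke operator to $B_x$ gives its eigenvalue on the contragredient, so
\begin{equation}\label{adjoint}
 Z(s,\varphi*W^\#,B_x)=\hat\varphi(x/\omega)\,Z(s,W^\#,B_x).
\end{equation}
The uniqueness assertion follows.\qed

We record one more consequence of the injectivity and (\ref{FW}). If $c=0$, then the
$K^\#$-invariant vectors in $I(s)$ are the multiples of $W^\#$. Indeed, such a vector has
$W[\eta_j]=W[1]\in\C W^{(0)}$ for all $j\geq0$.

\subsection{The case $r>n$}
Put $\beta_i^*=(q\omega\beta_i)^{-1}$ for $1\leq i\leq n$. Let $\Lambda^*$ be $\Lambda$ if $n$
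is even, and the Galois conjugate of $\Lambda$ if $n$ is odd. The characters $\Lambda$ and
$\Lambda^*$ have the same $\OO$, $\omega$ and $Q$. Until the end of Step 3 we assume that
\begin{equation}\label{coprime}
 D_n(\beta)\text{ and }D_n(\beta^*)\text{ are coprime in }
 \C[\beta_1^{\pm1},\dots,\beta_n^{\pm1}].
\end{equation}
A common factor requires reciprocal roots $\gamma,\gamma'$ of $Q$, possibly equal, with
$\gamma\gamma'=q\omega$. This happens only if $L$ is split, $m_0=0$ and
$\Lambda(\mathfrak P)^2=q^2\omega$ for one of the two primes $\mathfrak P$.

\subsubsection*{Step 1: Translates of $\Phi_n$}
\begin{lemma}\label{translate}
For $g\in G_n$ there is a unique
$\Pi_{g,\Lambda}\in\HA[\beta_1^{\pm1},\dots,\beta_n^{\pm1}]$ whose Hecke action sends
$\Phi_n$ to $\int_K\Phi_n(\,\cdot\,kg)\,dk$. It satisfies
$\Pi_{g,\Lambda}(\beta^*)=\Pi_{g,\Lambda^*}(\beta)$.
\end{lemma}
\pf Let $\Omega$ be the set of $\beta\in(\C^\times)^n$ such that $D_n(\beta)\neq0$ and the
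unramified principal series of $\GL_n$ with parameter $\beta$ is irreducible. For
$\beta\in\Omega$, Theorem 2 provides a unique $\Pi_{g,\Lambda}(\beta)\in\HA$. In terms of
alternating series, it solves a system of linear equations whose coefficients are
Laurent polynomials in $\beta$. Since $\C$ is uncountable, there is an $e$ such that the
solution has degree at most $e$ on a Zariski dense subset of $\Omega$. Restrict the
unknowns to degree at most $e$. By Lemma \ref{free}, the matrix of the system is
injective at every $\beta$ with $D_n(\beta)\neq0$. By Cramer's rule, $\Pi_{g,\Lambda}$ is a
rational function of $\beta$, regular at all such points of $(\C^\times)^n$.

The function $\Phi_n$ lies in the principal series of $G_n$ induced from the character
$\varpi^\lambda t\mapsto q^{|\lambda|/2}\beta^\lambda\Lambda(t)^{-1}$. Consider the Weyl
element that exchanges $e_i$ and $f_i$ for all $i$. It sends $\varpi^{\epsilon_i}$ to
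$\varpi\cdot\varpi^{-\epsilon_i}$, and acts on $G_0$ by the $n$-th power of Galois
conjugation. So it replaces $(\beta,\Lambda)$ by $(\beta^*,\Lambda^*)$. For generic $\beta$
the intertwining operator is an isomorphism, since each of its rank one factors depends
non-trivially on $\beta$. It matches the $K^\#$-invariant lines, which are spanned by the
respective functions $\Phi_n$, by the last remark of Section \ref{sec-unique}. It also
commutes with right translations. Uniqueness now gives
$\Pi_{g,\Lambda}(\beta)=\Pi_{g,\Lambda^*}(\beta^*)$.

Consequently the denominator of $\Pi_{g,\Lambda}$ divides a power of $D_n(\beta)$ and a
power of $D_n(\beta^*)$. By (\ref{coprime}) it is a unit.\qed

For fixed $g$, each monomial in $\beta$ occurs in $\Phi_n(\eta hg)$ only for $h$ in a
compact subset of $R\bs H$. To see this, take $h=\varpi^\lambda k$ with
$\lambda_n\geq-m_0$. Then $\eta hg=\varpi^\lambda\eta_{\lambda_n}kg$, and $\eta_{\lambda_n}kg$
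stays in a compact set. A non-zero value forces the $\lambda_i-\lambda_{i+1}$ to be
bounded below, and it is homogeneous of degree $|\lambda|+O(1)$. This leaves finitely
many $\lambda$. As in (\ref{adjoint}), we obtain
\begin{equation}\label{inner}
 \int_{R\bs H}\Phi_n(\eta hg)B_x(h)\,dh=\Pi_{g,\Lambda}(\beta)(x/\omega)\,\Theta_n(\beta).
\end{equation}
This holds in the ring $\mathcal R_0$ of formal sums of homogeneous Laurent polynomials
in $\beta_1,\dots,\beta_n$, one in each degree, with degrees bounded below.

\subsubsection*{Step 2: Unfolding the Whittaker function}
Let $P'$ be the stabilizer of the flag
$\langle e_r\rangle\subset\langle e_r,e_{r-1}\rangle\subset\dots\subset
\langle e_r,\dots,e_{n+1}\rangle$. Its Levi subgroup is $\GL_1^{r-n}\times G_n$, and its
unipotent radical $N'$ is opposite to $\bar U$. Below, $\nu$ denotes an element
$(0,\dots,0,\nu_{n+1},\dots,\nu_r)$ of $\Z^r$. By Lemma \ref{levi}, we may define a function
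$\Psi$ supported on $P'K^\#$ by
$$
 \Psi(u'\varpi^\nu gk)=\delta_{P'}^{1/2}(\varpi^\nu)\,q^{|\nu|/2}\beta^\nu\,\Phi_n(g),
 \qquad u'\in N',\ g\in G_n,\ k\in K^\#.
$$
It vanishes outside $PK^\#$, is left invariant under $N_P$, and transforms by
$\Lambda^{-1}$ under $G_0$. The function $|\det a|^{-r/2}\Psi(m(a))$ is the spherical
vector of $\GL_r$ induced from the characters with parameters $\beta_r,\dots,\beta_{n+1}$
and from the $\GL_n$ Whittaker function with parameters $\beta_1,\dots,\beta_n$. The
Casselman--Shalika evaluation of the Jacquet integral \cite{CS}, applied to $\GL_r$ and to
$\GL_n$, therefore gives
\begin{equation}\label{jacquet}
 \int_{\bar U\cap P}\Psi(ug)\psi_N(u)\,du=C\,\Phi_r(g),\qquad
 C=\prod_{j>n}\,\prod_{i<j}(1-q^{-1}\beta_j/\beta_i).
\end{equation}
The integral converges absolutely on a non-empty open set defined by inequalities
between the $|\beta_i|$. So (\ref{jacquet}) holds coefficient by coefficient.

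Let $\bar U_\nu=\bar U\cap N'\varpi^\nu G_nK^\#$. For $u\in\bar U_\nu$ and $j>n$, the vector
$u^{-1}(e_r\wedge\dots\wedge e_j)$ has norm $q^{\nu_j+\dots+\nu_r}$ with respect to $\LL$,
and one of its coordinates is $1$. So $\bar U_\nu$ is empty unless
$\nu_j+\dots+\nu_r\geq0$ for all $j>n$. These vectors determine $u$, and orbits of
unipotent groups are closed, so $\bar U_\nu$ is compact.

Moreover, $\bar U_0=\bar U\cap K^\#$. Indeed, write $u\in\bar U_0$ as
$E(f_{n+1},y_{n+1})\cdots E(f_j,y_j)$, starting with $j=r$. Then $u$ fixes
$e_{j+1},\dots,e_r$, and $u^{-1}e_j=e_j+y_j-\qq(y_j)f_j$ lies in
$\LL+\langle e_{j+1},\dots,e_r\rangle$. Hence $y_j\in\LL$. We can remove the last factor
and continue.

By these facts and the compactness observed in Step 1, each coefficient of
$\Psi(\eta hu)$ has compact support in $(R\bs H)\times\bar U$. We may therefore integrate
in any order. By (\ref{jacquet}), each coefficient of $C\Phi_r(\eta uh)$ then has compact
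support on the domain of (\ref{Z1}). Thus each $s_\lambda$ occurs only on a compact set,
and $Z_r$ is a well defined symmetric power series in $\beta_1,\dots,\beta_r$. Using
(\ref{jacquet}) and conjugating $u$ by $h$, we find
$$
 C\,Z_r=\int_{\bar U}\psi_{\bar U}(u)\int_{R\bs H}\Psi(\eta hu)B_x(h)\,dh\,du.
$$
For $u\in\bar U_\nu$ write $u=u'\varpi^\nu g(u)k$, with $g(u)\in G_n$ locally constant.
Since $G_n$ normalizes $N'$ and commutes with $\varpi^\nu$, equation (\ref{inner}) gives
\begin{equation}\label{CZ}
 C\,Z_r=S_\Lambda\,\Theta_n,
\end{equation}
where
$$
 S_\Lambda=\sum_\nu\delta_{P'}^{1/2}(\varpi^\nu)\,q^{|\nu|/2}\beta^\nu
 \int_{\bar U_\nu}\psi_{\bar U}(u)\,\Pi_{g(u),\Lambda}(\beta)(x/\omega)\,du.
$$
This is an identity in
$\mathcal R=\mathcal R_0[[\beta_{n+1},\,\beta_{n+2}/\beta_{n+1},\dots,\beta_r/\beta_{r-1}]]$.

\subsubsection*{Step 3: The quotient is constant}
Let $\mathcal S\subset\mathcal R$ be the subring of series whose coefficients are Laurent
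polynomials in $\beta_1,\dots,\beta_n$. The substitution $\beta_i\mapsto\beta_i^*$ for
$i\leq n$ is an involution $*$ of $\mathcal S$. By Lemma \ref{translate}, we have
$S_\Lambda\in\mathcal S$ and $S_\Lambda^*=S_{\Lambda^*}$. The constant term of $S_\Lambda$ is
$1$, since $\bar U_0=\bar U\cap K^\#$. On the other hand, $C\Theta_r=\Gamma\Theta_n$ with
$$
 \Gamma=\prod_{j>n}\Big(Q(\beta_j)L_x(\beta_j)
 \prod_{i<j}(1-\omega\beta_i\beta_j)(1-q^{-1}\beta_j/\beta_i)\Big).
$$
This is a unit of $\mathcal S$ with constant term $1$. It is fixed by $*$, which
exchanges the last two factors when $i\leq n$. By (\ref{CZ}),
$$
 \Xi_\Lambda:=Z_r/\Theta_r=S_\Lambda/\Gamma\in\mathcal S,\qquad
 \Xi_\Lambda^*=\Xi_{\Lambda^*}.
$$
But $\Xi_\Lambda$ and $\Xi_{\Lambda^*}$ are power series in $\beta_1,\dots,\beta_r$. So the
coefficient of $\beta^\nu$ in $\Xi_\Lambda$ is a polynomial in $\beta_1,\dots,\beta_n$ that
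remains a polynomial under $*$. It is therefore constant. Thus $\Xi_\Lambda$ does not
involve $\beta_1$. Being symmetric, it involves no variable at all, and it equals its
constant term $1$. This proves $Z_r=\Theta_r$ under (\ref{coprime}).

Finally, let $L$ be split and $m_0=0$, and fix $\omega$ and $x$. The compactness
statements above did not use (\ref{coprime}), and the compact sets do not depend on
$\Lambda$. By Proposition \ref{bessel}, the coefficients of $Z_r$ and $\Theta_r$ are
continuous functions of $\Lambda(\mathfrak P)$. Only finitely many values of
$\Lambda(\mathfrak P)$ were excluded, so $Z_r=\Theta_r$ holds for them as well.

\subsection{The case $r<n$}\label{sec-small}
Here we use averaging operators of the kind employed in \cite{JPS2}. For
$r\leq j\leq n-1$ and $\phi\in C_c^\infty(X_r)$, put
$$
 (\mathcal T_{j,\phi}B)(h)=\int_{X_r}\phi(y)B(hE(y,f_{j+1}))\,dy.
$$
For a row vector $y'$, let $\phi^\vee(y')=\int\phi(y)\psi(y'y)\,dy$. Let $a\in\GL_j(F)$, and
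let $y'$ consist of the first $r$ entries of its last row. Moving $E(y,f_{j+1})$ to the
left gives
\begin{equation}\label{twist}
 (\mathcal T_{j,\phi}B)(m(a))=\phi^\vee(y')B(m(a)).
\end{equation}
Let $B^{(r)}=\mathcal T_{r,\phi_r}B_x$, where $\phi_r^\vee$ is the characteristic function of
$(0,\dots,0,1)+\p^c\OF^r$. For $r<j\leq n-1$, let $B^{(j)}=\mathcal T_{j,\phi_j}B^{(j-1)}$,
where $\phi_j^\vee$ has integral $1$ and small support. The support is chosen so that
$\bar u(\mathsf x)$ fixes $B^{(j-1)}$ whenever the only non-zero row of $\mathsf x$ is the one
in position $j$ and lies in this support. The choice can be made independently of $\pi$.
Put $B^\#=B^{(n-1)}$. Integrating out the rows of $\mathsf x$ from the last to the first,
and using (\ref{twist}), we get
$$
 \int B^\#(m(a)\bar u(\mathsf x))\,d\mathsf x=B^{(r)}(m(a)),\qquad a\in\GL_r(F).
$$

Let $\bar N_0$ be a compact open subgroup of the unipotent radical opposite to $N_P$, so
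small that $\iota(\bar N_0)$ fixes $B^\#$. Let $W^\#\in I(s)$ be supported on $P\bar N_0$ and
right invariant under $\bar N_0$, with $W^\#[1]$ a positive multiple of $W^{(0)}$. We have
$\bar u(\mathsf x)m(a)=m(a)\bar u(\mathsf xa)$. Integration over the open cell therefore
shows that (\ref{Z2}) is a positive constant times
$$
 \int_{N_r\bs\GL_r(F)}W^{(0)}(a)\,B^{(r)}(m(a))\,|\det a|^{s+r/2-n}\,da.
$$
Write $a=\varpi^\lambda k$. If $c>0$, the factor $\phi_r^\vee$ forces $\lambda_r=0$ and
$k\in K_1(\p^c)$. On the diagonal torus of $\GL_r$ we have
$\delta_H^{1/2}=\delta_r^{1/2}|\det|^{n-r/2}$. By (W1), for every $c$ the integral is a
positive constant times
$$
 \sum_{\lambda_1\geq\dots\geq\lambda_r\geq0}s_\lambda(\beta)\chi_{(\lambda,0,\dots,0)}(x)
 =\Theta_n(\beta_1,\dots,\beta_r,0,\dots,0)=\Theta_r(\beta),
$$
where we used (\ref{Zn}). The constant does not depend on $\pi$ or $s$, and we scale
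$W^\#$ to make it $1$.

\subsection{Summary}
The three cases together give the precise form of Theorem 1.

\begin{theorem}\label{main}
Let $\pi$ be an unramified, irreducible, admissible representation of
$\GSpin_{2n+1}(F)$ with a $\Lambda\otimes\theta$-Bessel model, and let $\tau$ be an
irreducible, admissible, generic representation of $\GL_r(F)$. For $r\geq n$, let $W^\#$
be as in Section \ref{sec-W} and let $B^\#$ be the spherical vector with $B^\#(1)=1$. For
$r<n$, let $W^\#$ and $B^\#$ be as in Section \ref{sec-small}. Then
$$
 Z(s,W^\#,B^\#)=D(s)\,L(s,\pi\times\tau).
$$
\end{theorem}

\noindent{\bf Remark:} The $L$-factor of a Weil--Deligne representation $\sigma$ is computed
on the subspace $\sigma^0$ fixed by inertia and killed by monodromy. We have
$\sigma^0\otimes\sigma'^{\,0}\subset(\sigma\otimes\sigma')^0$ and
$\wedge^2\sigma^0\subset(\wedge^2\sigma)^0$. Hence $D(s)$ divides
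$L(s+\frac12,\tau\times\AI(\Lambda))^{-1}L(2s,\tau,\wedge^2\otimes\omega_\pi)^{-1}$ in
$\C[q^{-s}]$. Multiplying $W^\#$ by the quotient gives (\ref{clean}).

\section{Global integral}\label{sec-global}
Now let $F$ be a number field with adele ring $\A$, let $L=F(\zeta)$ be a quadratic
extension, and let $\psi$ be a non-trivial character of $F\bs\A$. The groups and
characters of Section \ref{sec-prelim} are then defined globally. Let $\pi$, $\Lambda$,
$\tau$ and $S$ be as in Theorem 3. Let $\phi\in\pi$ be spherical outside $S$, and put
$$
 B_\phi(h)=\int_{\A^\times R(F)\bs R(\A)}(\Lambda\otimes\theta)(g)^{-1}\phi(gh)\,dg.
$$
Let $E(g,s)$ be the Eisenstein series attached to a section of
$\mathrm{Ind}_{P(\A)}^{G(\A)}(\tau|\det|^{s-1/2}\otimes\Lambda^{-1})$, and let $W$ be the
$\psi^{-1}$-Whittaker coefficient of this section along $m(N_r)$. The global integral is
\begin{equation}\label{Zglobal}
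 Z(s)=\int\limits_{\A^\times H(F)\bs H(\A)}\ \int\limits_{\bar U(F)\bs\bar U(\A)}
 E(uh,s)\,\psi_{\bar U}(u)\,\phi(h)\,du\,dh.
\end{equation}
We quote the basic identity: for large $\mathrm{Re}(s)$ only the open orbit contributes,
and
\begin{equation}\label{basic}
 Z(s)=\int\limits_{R(\A)\bs H(\A)}\ \int\limits_{\bar U'(\A)\bs\bar U(\A)}
 W(\eta uh)\,\psi_{\bar U}(u)\,B_\phi(h)\,du\,dh.
\end{equation}
See \cite{Fu} for $n=r=2$, \cite{BFF} and \cite{Xin} for $r=n$, and Sections 1.1 and 3.2 of
\cite{Yan}, with $k=r$ and $\ell=r-n$, in general.

\medskip
\noindent{\bf Proof of Theorem 3:} At a finite place, $\zeta$ and $\psi$ need not be
normalized as in Section \ref{sec-prelim}. This changes the local data only by
conjugation. Replacing $\zeta$ by $\zeta+b$ multiplies $\eta$ on the right by
$E(f_n,bw_1)\in H$. Replacing $\zeta$ by $a\zeta$ conjugates the data by $m(a1_r)$. Scaling
$\psi$ by $a$ conjugates them by $m(\diag(a^{n-1},\dots,a^{n-r}))$, which commutes with
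$\eta$. Also, (\ref{Z1}) is unchanged when $W$ and $B$ are translated by the same element
of $H$.

Hence, by Theorem \ref{main} and the remark following it, at each place outside $S$ the
spherical vector satisfies (\ref{clean}) with a translate of $W^\#$, multiplied by a
Laurent polynomial in $q^{-s}$. At almost all places this section is the normalized
spherical one. By the uniqueness in Proposition \ref{bessel}, $B_\phi$ is the product of a
function on $\prod_{v\in S}H(F_v)$ and the spherical Bessel functions outside $S$. So
(\ref{basic}) factors, and the theorem follows.\qed

In particular, let $\pi$ be generated by a Siegel cuspidal eigenform for
$\mathrm{Sp}_4(\Z)$. Then $S=\{\infty\}$. For every $r\geq2$, every $\tau$ and every global
Bessel model of $\pi$, the integral (\ref{Zglobal}) represents $L(s,\pi\times\tau)$ with
all its finite Euler factors. No condition on the discriminant of a Fourier coefficient
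is needed. We have not evaluated the archimedean integral, and we make no claim about
special values.

\end{document}
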